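\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\usepackage[a4paper,textwidth=14cm]{geometry}

\numberwithin{equation}{section}

\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Lat}{\mathcal{L}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\TV}{TV}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
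\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the continuum limit of discrete perimeters in lattices and multigrid tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorems of Del Nin and Petrache on the $\Gamma$-convergence of discrete surface energies, on lattices and on multigrid quasicrystals, to explicit crystalline perimeters. In both models the bonds split into finitely many families, and within a family each bond is a fixed vector times the volume of a cell in a partition of space. Both $\Gamma$-convergence inequalities then follow from one Taylor formula. We also show by elementary means that the multigrid construction gives a tiling, and that minimizers approach the Wulff shape without loss of mass.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

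Since Wulff, the equilibrium shape of a crystal has been described by minimizing, at fixed volume, an anisotropic perimeter
\[
P_\phi(E):=\int_{\partial^*E}\phi(\nu_E)\,d\Hd .
\]
Here $\partial^*E$ is the reduced boundary of $E\subset\R^d$, $\nu_E$ is the outer normal, and $P_\phi(E):=+\infty$ if $E$ does not have finite perimeter. We refer to \cite{AFP} for these notions and for the basic facts about $BV$ functions used below.

Del Nin and Petrache \cite{DP} derived such functionals, with an explicit $\phi$, from two microscopic models: $N$ points of a lattice, and $N$ tiles of a quasiperiodic tiling. Our purpose is to obtain both results from one short argument. Throughout, $\eps:=N^{-1/d}$ and $d\ge2$ (for $d=1$ see Section \ref{ssec:variants}).

\subsection{Setting and main result for lattices}

Let $\Lat=M\Z^d$ with $M\in\mathrm{GL}(d)$, and write $U_\Lat=M[0,1)^d$ and $\det\Lat=|\det M|$. Let $V:\Lat\to(-\infty,0]$ have a finite support $\N$ which generates $\Lat$ as a group. For finite $X\subset\Lat$ put
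\[
\F(X):=\sum_{v\in\N}|V(v)|\,\#\{x\in X:\ x+v\notin X\},\qquad E_N(X):=\eps\bigcup_{x\in X}(x+U_\Lat).
\]
The limit is described by the volume $m:=\det\Lat$ and the surface tension
\begin{equation}\label{eq:phiV}
\phi(\nu):=\frac1{\det\Lat}\sum_{v\in\N}|V(v)|\,\langle v,\nu\rangle_+ .
\end{equation}
Let $\W$ be the dilate of the zonotope $\sum_{v}|V(v)|[-v,v]$ that has volume $m$.

\begin{theorem}[Crystals]\label{thm:lattice}
With $X_N$ denoting configurations of exactly $N$ elements, the following hold.
\begin{itemize}
\item[(a)] If $E_N(X_N)\to E$ in $L^1_{loc}$, then $P_\phi(E)\le\liminf_N\eps^{d-1}\F(X_N)$.
\item[(b)] If $|E|=m$ and $P_\phi(E)<\infty$, there are $X_N$ such that $E_N(X_N)\to E$ in $L^1$ and $\eps^{d-1}\F(X_N)\to P_\phi(E)$.
\item[(c)] If $\eps^{d-1}\F(X_N)$ is bounded, a subsequence of $E_N(X_N)$ converges in $L^1_{loc}$ to a set of finite perimeter.
\item[(d)] If $X_N$ minimizes $\F$ for each $N$, suitable translates of $E_N(X_N)$ converge in $L^1$ to $\W$, which minimizes $P_\phi$ among sets of volume $m$.
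\end{itemize}
\end{theorem}

Items (a) and (b) are the $\Gamma$-convergence result \cite[Thm.~1.1]{DP}, while (c) and (d) contain \cite[Prop.~1.2, Cor.~1.3]{DP}. The normalization $|E|=m$ appears in \cite{DP} within the proof rather than in the statement. It is forced: no set of another volume has a recovery sequence (Section \ref{ssec:volume}).

As pointed out in \cite{DP}, the lattice $\Gamma$-limit goes back to Gelli's thesis; see \cite{AG,CGL,BC} for general lattice energies. The asymptotic edge-isoperimetric problem in lattices is solved by combinatorial methods in \cite{BE}, and its stability is proved in \cite{BEKR}.

\subsection{Setting and main result for quasicrystals}\label{ssec:qcsetup}

We use the multigrid construction \cite{dB,GR} in the generality of \cite{DP}. Its data are a finite set $\G\subset\R^d$ with $\#\G\ge d$ and, for each $g\in\G$, a number $\gamma_g$ and a vector $\widetilde g\in\R^d$. They are required to satisfy
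\begin{equation}\label{eq:detcond}
\det(g_1,\dots,g_d)\det(\widetilde g_1,\dots,\widetilde g_d)>0\quad\text{for all distinct }g_1,\dots,g_d\in\G .
\end{equation}
The multigrid consists of the hyperplanes on which one of the functions
\[
a_g(x):=\frac{\langle g,x\rangle}{|g|^2}-\frac{\gamma_g}{|g|}
\]
is an integer. It is assumed to be in general position, meaning that the set $J(x):=\{g:a_g(x)\in\Z\}$ never has more than $d$ elements. Its set of vertices is $\Y:=\{x:\#J(x)=d\}$. The tile of $x\in\Y$ is the parallelotope\footnote{We round up, as in \cite{dB}. The labels of the open slabs in the arXiv text of \cite{DP} have to be increased by one in order for adjacent tiles to fit together.}
\begin{equation}\label{eq:tile}
T(x):=\sum_{g\in\G}\lceil a_g(x)\rceil\,\widetilde g+\sum_{g\in J(x)}[0,1]\,\widetilde g .
\end{equation}
We check in Proposition \ref{prop:tiling} that these sets tile $\R^d$.

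Let $\V$ be the set of unit vectors $v$, of either sign, that are orthogonal to some $(d-1)$-element set $I_v=\{g_1,\dots,g_{d-1}\}\subset\G$. Let $\widetilde v$ be the unit vector orthogonal to $\widetilde g_1,\dots,\widetilde g_{d-1}$ for which
\begin{equation}\label{eq:vtilde}
\det(g_1,\dots,g_{d-1},v)\det(\widetilde g_1,\dots,\widetilde g_{d-1},\widetilde v)>0 .
\end{equation}
By \eqref{eq:detcond}, the map $v\mapsto\widetilde v$ is a bijection from $\V$ to the set of outer normals of tiles. Given $W:\V\to[0,\infty)$ and a finite $X\subset\Y$, write $T(X):=\bigcup_{x\in X}T(x)$, $E_N(X):=\eps\,T(X)$, and
\begin{equation}\label{eq:entile}
\F(X):=\sum_{v\in\V}W(v)\,\#\{\text{tile facets in $\partial T(X)$ with outer normal }\widetilde v\}.
\end{equation}

To describe the limit, let $Ax:=\sum_g|g|^{-2}\langle g,x\rangle\widetilde g$. Let $U_v\subset v^\perp$ be a fundamental parallelotope of the lattice $\{y\in v^\perp:\langle g,y\rangle\in|g|^2\Z\text{ for }g\in I_v\}$. Put $m:=\det A/\rho$, where $\rho$ is the number of vertices per unit volume, and
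\begin{equation}\label{eq:phiW}
\phi(\nu):=\frac1{\det A}\sum_{v\in\V}\frac{W(v)}{\Hd(U_v)}\langle Av,\nu\rangle_+ .
\end{equation}

\begin{theorem}[Quasicrystals]\label{thm:qc}
With these definitions, statements (a) and (b) of Theorem \ref{thm:lattice} hold for every $W\ge0$. If $W>0$ on $\V$, then (c) and (d) hold as well, where $\W$ is the dilate of volume $m$ of $\sum_v\frac{W(v)}{\Hd(U_v)}[-Av,Av]$.
\end{theorem}

\begin{remark}\label{rmk:degenerate}
If the support of $W$ does not span $\R^d$, some sets of infinite perimeter can be approximated with bounded energy (Section \ref{ssec:variants}). In this degenerate case $P_\phi$ must be extended to sets of infinite perimeter by formula \eqref{eq:P} below, instead of by $+\infty$.
\end{remark}

Theorem \ref{thm:qc} is the main new result of \cite{DP} (Theorems 1.5 and 3.3 there). It makes rigorous earlier computations in the physics literature, such as \cite{IS}. Homogenization theorems for Penrose and cut-and-project models were proved in \cite{BS,BCS}.

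\subsection{Comparison with earlier proofs}

The only previous proof of Theorem \ref{thm:qc} that we know is the one in \cite{DP}. For the lower bound it reduces to the lattice case, which itself uses a change of variables and a splitting into sublattices. The reduction requires the densities of the subtilings, a transfer of $L^1$ convergence to each lattice contained in $\Y$, and a combinatorial comparison between lattice bonds and multigrid bonds. The upper bound uses polyhedral approximation, Reshetnyak's theorem, and a count of the bonds crossing each face. The tiling property is obtained from barycentric subdivisions and degree theory.

We need none of these steps. The bonds along a multigrid line have unequal lengths, but the prisms built on all bonds of one direction fill space. Giving each bond the volume of its prism turns a telescoping sum into a Riemann sum, however the lengths are distributed. This is the content of Definition \ref{def:shift} and Lemma \ref{lem:average}. The lattice is the special case in which all the volumes are equal.

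The other ingredients are known. Testing differences against smooth functions is the classical way to bound a total variation. The use of a discrete coarea formula follows Chambolle, Giacomini and Lussardi \cite{CGL}. The decomposition into lines (``rails''), the map $A$, and the correction of the cardinality by a small cluster are taken from \cite{DP}; rails appear already in \cite{IS}. Our proof of the tiling property combines de Bruijn's lift to a cubic grid \cite{dB} with the Cauchy--Binet criterion for injectivity familiar from \cite{CGS,MFR}. Applying the stability of the Wulff inequality \cite{FMP} to discrete minimizers is an idea of \cite{CL,BEKR}; we use it only for (d).

\subsection{Structure of the paper}

Section \ref{sec:general} proves (a)--(c) for a class of energies which includes the lattice ones. Section \ref{sec:qc} shows that this class also includes the multigrid energies. Section \ref{sec:wulff} proves (d), and Section \ref{sec:final} comments on the hypotheses.

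\section{Lattice case and energies generated by shifts}\label{sec:general}

\subsection{Splitting of the energy into shifts}

Let $\X\subset\R^d$ be a finite disjoint union of translated lattices $\Lambda_j$, and define $m$ by $1/m=\sum_j1/\det\Lambda_j$. A \emph{cell decomposition} is a family $(C_x)_{x\in\X}$ of measurable sets, possibly empty, which partition $\R^d$ up to null sets and satisfy $C_x\subset B_R(x)$ for some $R$ independent of $x$. We fix one cell decomposition $(T_x)$ with $\inf_x|T_x|>0$, call its cells \emph{tiles}, and put $E_N(X):=\eps\bigcup_{x\in X}T_x$.

\begin{definition}\label{def:shift}
A bijection $\sigma:\X\to\X$ is a \emph{shift with drift} $b\in\R^d$ if there is a cell decomposition $(C_x)$ such that
\[
\sigma x-x=|C_x|\,b\qquad\text{for every }x\in\X .
\]
\end{definition}

Fix finitely many shifts $\sigma_i$, with drifts $b_i$ and weights $w_i>0$. For finite $X\subset\X$ define
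\begin{equation}\label{eq:F}
\F(X):=\sum_iw_i\,\#\{x\in X:\sigma_ix\notin X\}=\frac12\sum_iw_i\,\#(\sigma_iX\sd X).
\end{equation}
The two expressions agree because $\#\sigma_iX=\#X$. Set $\phi(\nu):=\sum_iw_i\langle b_i,\nu\rangle_+$.

The lattice model is the case $\X=\Lat$, $T_x=C_x=x+U_\Lat$, $\sigma_vx=x+v$ and $w_v=|V(v)|$. Its drifts are $b_v=v/\det\Lat$, so that $\phi$ is given by \eqref{eq:phiV}.

We work with the dual form of the limit energy. For $u\in L^1(\R^d)$ let
\begin{equation}\label{eq:P}
P(u):=\frac12\sum_iw_i\TV_{b_i}(u),\qquad \TV_b(u):=\sup_{f\in C_c^\infty,\ |f|\le1}\int u\,\partial_bf ,
\end{equation}
where $\partial_bf=\langle b,\nabla f\rangle$, and write $P(E):=P(\1_E)$. For smooth $u$ we have $\TV_b(u)=\int|\partial_bu|$. If $E$ has finite measure and finite perimeter, the Gauss--Green formula gives $\TV_b(\1_E)=\int_{\partial^*E}|\langle b,\nu_E\rangle|$ and $\int_{\partial^*E}\nu_E=0$, hence $P(E)=P_\phi(E)$. If the $b_i$ span $\R^d$, then $P(E)<\infty$ forces $E$ to have finite perimeter, so $P=P_\phi$ on all sets of finite measure.

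Since $|E_N(X_N)|\le\sup_x|T_x|$, every limit set in (a) has finite measure. It therefore suffices to prove the following.

\begin{theorem}\label{thm:general}
Statements (a) and (b) hold for the energy \eqref{eq:F}, with $P$ in place of $P_\phi$.
\end{theorem}

Below, $K$ denotes a constant that depends only on the fixed data and may change from line to line. We write $\eta_\delta$ for a standard even mollifier. The cutoffs $\chi_r\in C_c^\infty(B_{2r};[0,1])$ satisfy $\chi_r=1$ on $B_r$ and $|\nabla\chi_r|\le2/r$.

\subsection{Averaging over cells}

To a cell decomposition $(C_x)$ we associate the bounded function
\[
\theta_\eps:=\sum_{x\in\X}\frac{|C_x|}{|T_x|}\,\1_{\eps T_x}.
\]

\begin{lemma}\label{lem:average}
For every $u\in L^1(\R^d)$,
\begin{equation}\label{eq:average}
\Big|\int u\,\theta_\eps-\int u\Big|\le K\sup_{|h|\le K\eps}\|u(\cdot+h)-u\|_{L^1}.
\end{equation}
The right-hand side tends to $0$ along any sequence $u=u_N$ that converges in $L^1$, and it is at most $K\eps|Du|(\R^d)$ if $u\in BV$.
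\end{lemma}

\begin{proof}
We have
\[
\int u\,\theta_\eps-\int u=\sum_x\frac1{|\eps T_x|}\int_{\eps T_x}\int_{\eps C_x}\big(u(y)-u(z)\big)\,dz\,dy .
\]
The sets $\eps T_x\times\eps C_x$ are essentially disjoint and lie in $\{|y-z|\le K\eps\}$, while $|\eps T_x|\ge\eps^d/K$. This gives \eqref{eq:average}. The last sentence follows from the continuity of translations in $L^1$ and from $\|u(\cdot+h)-u\|_{L^1}\le|h|\,|Du|(\R^d)$.
\end{proof}

As a first application, let $C_x$ be the fundamental cell of $\Lambda_j$ based at $x$ if $x\in\Lambda_j$, and empty otherwise. Then $\int_{E_N(X)}\theta_\eps=\det\Lambda_j\,\#(X\cap\Lambda_j)/N$. Dividing by $\det\Lambda_j$ and summing over $j$, we obtain for finite sets $Y_N\subset\X$ that
\begin{equation}\label{eq:count}
\frac{\#Y_N}N-\frac{|E_N(Y_N)|}m\longrightarrow0,
\end{equation}
provided the sets $E_N(Y_N)$ converge in $L^1$ or have bounded perimeters.

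Now let $\sigma$ be a shift with drift $b$, and let $\theta_\eps$ be built from its cells. For $f\in C_c^\infty$ and $y\in\eps T_x$, Taylor's formula gives $f(\eps\sigma x)-f(\eps x)=\eps|C_x|\,\partial_bf(y)+O(\eps^2\|D^2f\|_\infty)$. Averaging over $y\in\eps T_x$, we get the formula on which both inequalities rest:
\begin{equation}\label{eq:taylor}
\eps^{d-1}\big(f(\eps\sigma x)-f(\eps x)\big)=\int_{\eps T_x}\theta_\eps\,\partial_bf+O\big(\eps^{d+1}\|D^2f\|_\infty\big).
\end{equation}

\subsection{Liminf inequality}\label{ssec:liminf}

Let $\#X_N=N$, let $f\in C_c^\infty$ with $|f|\le1$, and sum \eqref{eq:taylor} over $x\in X_N$. On the left-hand side all terms cancel except those at points of $\sigma X_N\sd X_N$. Hence
\begin{equation}\label{eq:dual}
\int_{E_N(X_N)}\theta_\eps\,\partial_bf\le\eps^{d-1}\#(\sigma X_N\sd X_N)+K\eps\|D^2f\|_\infty .
\end{equation}
If $E_N(X_N)\to E$ in $L^1_{loc}$, the integral tends to $\int_E\partial_bf$ by Lemma \ref{lem:average}. Taking the supremum over $f$ yields
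\[
\TV_b(\1_E)\le\liminf_N\eps^{d-1}\#(\sigma X_N\sd X_N).
\]
Adding these inequalities for the shifts $\sigma_i$, with weights $w_i/2$, proves (a).\qed

\subsection{Limsup inequality}\label{ssec:limsup}

{\bf Step 1.} {\it If $|E|$ and $P(E)$ are finite, there are finite sets $Y_N\subset\X$ such that $E_N(Y_N)\to E$ in $L^1$ and $\limsup_N\eps^{d-1}\F(Y_N)\le P(E)$.}

Fix $\delta>0$. By \eqref{eq:P}, mollifying $\1_E$ does not increase $P$. Multiplying the result by $\chi_r$ adds at most $K|E|/r$. So there is $f\in C_c^\infty(\R^d;[0,1])$ with
\[
P(f)<P(E)+\delta,\qquad\|f-\1_E\|_{L^1}<\delta^2 .
\]
For $0<t<1$ let $Y^t:=\{x\in\X:f(\eps x)>t\}$. Since $\int_0^1|\1_{p>t}-\1_{q>t}|\,dt=|p-q|$ for $p,q\in[0,1]$, we have
\begin{align*}
\int_0^1\eps^{d-1}\F(Y^t)\,dt&=\frac12\sum_iw_i\sum_x\eps^{d-1}|f(\eps\sigma_ix)-f(\eps x)|,\\
\int_0^1|E_N(Y^t)\sd E|\,dt&=\sum_x\int_{\eps T_x}|f(\eps x)-\1_E(y)|\,dy .
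\end{align*}
In the first line each inner sum has $O(N)$ nonzero terms. By \eqref{eq:taylor} it is at most $\int\theta_\eps|\partial_{b_i}f|+O(\eps)$, with $\theta_\eps$ built from the cells of $\sigma_i$, and this tends to $\int|\partial_{b_i}f|$ by Lemma \ref{lem:average}. The second line tends to $\|f-\1_E\|_{L^1}$. Thus for every large $N$ there is a level $t$ such that
\[
\eps^{d-1}\F(Y^t)+\delta^{-1}|E_N(Y^t)\sd E|<P(E)+2\delta .
\]
The claim follows by letting $\delta$ tend to $0$ slowly enough as $N\to\infty$.

\medskip
\noindent{\bf Step 2.} {\it Correction of the cardinality.}

For $k\ge1$ and $c\in\R^d$, let $Z$ consist of $k$ points of $\X$ nearest to $c$, and let $r$ be the largest of their distances to $c$. The tiles of $Z$ cover $B_{r-R}(c)$, so $r\le Kk^{1/d}$. If $x\in Z$ and $\sigma_ix\notin Z$, then $T_x$ lies within distance $K$ of the sphere $\partial B_r(c)$. Comparing volumes gives $\F(Z)\le Kk^{(d-1)/d}$, uniformly in $c$.

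Now let $|E|=m$ and $P(E)<\infty$. Fix $0<s<1$ and apply Step 1 to $sE$. By \eqref{eq:count}, $\#Y_N/N\to s^d$. For large $N$ take $Z$ as above with $k=N-\#Y_N$, and with $c$ so far away that $Z\cap Y_N=\emptyset$. Then $X_N:=Y_N\cup Z$ has $N$ points and $\F(X_N)\le\F(Y_N)+\F(Z)$. Therefore
\begin{align*}
\limsup_N\eps^{d-1}\F(X_N)&\le s^{d-1}P(E)+K(1-s^d)^{\frac{d-1}d},\\
\limsup_N|E_N(X_N)\sd E|&\le|sE\sd E|+K(1-s^d).
\end{align*}
Letting $s\to1$ slowly enough and using (a), we obtain (b). This proves Theorem \ref{thm:general}.\qed

\subsection{Compactness}

Call $\F$ \emph{coercive} if the drifts span $\R^d$ and
\begin{equation}\label{eq:coercive}
\Per\Big(\bigcup_{x\in X}T_x\Big)\le K\F(X)\qquad\text{for all finite }X\subset\X,
\end{equation}
where $\Per$ is the Euclidean perimeter. For coercive $\F$, statement (c) follows from the compactness theorem for sets of bounded perimeter \cite[Thm.~3.39]{AFP}.

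The lattice energy is coercive, by the same argument as in \cite{DP}. Indeed, $n(v):=\#((X+v)\sd X)$ is even and subadditive in $v\in\Lat$. Since $\N$ generates $\Lat$, we get $n(Me_j)\le K\F(X)$ for $j=1,\dots,d$. These numbers count the boundary facets of $X+U_\Lat$, so \eqref{eq:coercive} holds. Statements (a)--(c) of Theorem \ref{thm:lattice} are proved.

\section{Quasicrystal case}\label{sec:qc}

We return to the notation of Section \ref{ssec:qcsetup}. It remains to recognize \eqref{eq:entile} as an energy of the form \eqref{eq:F}.

\subsection{Multigrid vertices and rails}

If $S\subset\G$ has at least $d$ elements and $t_g>0$ for $g\in S$, then the linear map
\begin{equation}\label{eq:CB}
y\longmapsto\sum_{g\in S}t_g\langle g,y\rangle\,\widetilde g\qquad\text{has positive determinant.}
\end{equation}
Indeed, the Cauchy--Binet formula writes this determinant as a sum of products \eqref{eq:detcond} with the positive coefficients $t_{g_1}\cdots t_{g_d}$. In particular $\det A>0$. Comparing \eqref{eq:tile} with $\sum_ga_g(x)\widetilde g$, which differs from $Ax$ by a constant, we find $R$ such that
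\begin{equation}\label{eq:bd}
T(x)\subset B_R(Ax)\qquad\text{for all }x\in\Y .
\end{equation}
The set $\Y$ is the disjoint union of the translated lattices $\{x:a_g(x)\in\Z\text{ for }g\in J\}$, where $\#J=d$. Hence the family of tiles is locally finite.

For $v\in\V$, the set $\{x:a_g(x)\in\Z\text{ for }g\in I_v\}$ is a union of lines parallel to $v$, which we call \emph{$v$-rails}. The vertices on a $v$-rail form a union of two-sided arithmetic progressions, one for each $g\notin I_v$. Let $\sigma_v$ send each vertex on a $v$-rail to the next one in the direction $v$, and fix all other vertices. Then $\sigma_v$ is a bijection of $\Y$ and $|\sigma_vx-x|$ is bounded.

\subsection{The tiling}

\begin{proposition}\label{prop:tiling}
The parallelotopes $T(x)$, $x\in\Y$, form a face-to-face tiling of $\R^d$. The tile $T(x)$ has a facet with outer normal $\widetilde v$ if and only if $x$ lies on a $v$-rail, and it shares this facet with $T(\sigma_vx)$.
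\end{proposition}

\begin{proof}
For $x\in\R^d$ and $s\in\R^\G$ define
\[
Q(x):=\prod_{g\in\G}\big[\lceil a_g(x)\rceil,\ \lfloor a_g(x)\rfloor+1\big]\subset\R^\G,\qquad\pi(s):=\sum_{g\in\G}s_g\,\widetilde g .
\]
The factors with $g\in J(x)$ are unit intervals and the others are points. Thus the sets $Q(x)$, $x\in\Y$, are distinct $d$-dimensional faces of the unit cubic grid, and $T(x)=\pi(Q(x))$.

\medskip
\noindent{\bf Step 1.} {\it Two distinct tiles can only meet in a common proper face.}
This is true of the cubes $Q(x)$, $x\in\Y$, so it suffices to show that $\pi$ is injective on their union. Suppose that $s\in Q(x)$ and $s'\in Q(x')$, and that $r:=s-s'\ne0$ satisfies $\pi(r)=0$. Any $d$ of the $\widetilde g$ are independent, so $S:=\{g:r_g\ne0\}$ has more than $d$ elements.

If $a_g(x)<a_g(x')$, then $s_g\le\lfloor a_g(x)\rfloor+1\le\lceil a_g(x')\rceil\le s'_g$. By symmetry, $r_g\langle g,x-x'\rangle\ge0$ for every $g$. If equality holds for some $g\in S$, then $a_g(x)=a_g(x')$ although $s_g\ne s'_g$, and so $g\in J(x)$. Since $J(x)$ is a basis, there is $z$ with $\langle g,z\rangle=r_g$ for $g\in J(x)$. For small $\tau>0$ the vector $y:=x-x'+\tau z$ then satisfies $r_g\langle g,y\rangle>0$ for all $g\in S$. Hence $y\ne0$ and $r_g=t_g\langle g,y\rangle$ with $t_g>0$ for $g\in S$. Now $\pi(r)=0$ contradicts \eqref{eq:CB}.

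\medskip
\noindent{\bf Step 2.} {\it Adjacent tiles.}
The vector $\widetilde v$ is normal to a facet of $T(x)$ exactly when $J(x)=I_v\cup\{g\}$ for some $g$, that is, when $x$ lies on a $v$-rail. On the open segment $(x,\sigma_vx)$ we have $J(y)=I_v$. So $Q(y)$ is constant there, and is a facet of both $Q(x)$ and $Q(\sigma_vx)$. In $Q(x)$ it is the upper facet in the coordinate $g$ if $\langle g,v\rangle>0$, and the lower one otherwise. By \eqref{eq:detcond} and \eqref{eq:vtilde}, $\langle g,v\rangle$ and $\langle\widetilde g,\widetilde v\rangle$ have the same sign. Hence $\pi(Q(y))$ is the facet of $T(x)$ with outer normal $\widetilde v$.

\medskip
\noindent{\bf Step 3.} {\it The tiles cover $\R^d$.}
Let $\Omega$ be the union of the tiles and $\Sigma\subset\Omega$ the union of their $(d-2)$-dimensional faces. By local finiteness, $\Omega$ is closed and $\R^d\setminus\Sigma$ is connected. By Steps 1 and 2 every facet has a tile on each side, so $\Omega\setminus\Sigma$ is open. As it is nonempty, $\Omega=\R^d$.
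\end{proof}

\subsection{Proof of Theorem \ref{thm:qc}, statements (a)--(c)}

Proposition \ref{prop:tiling} turns \eqref{eq:entile} into
\[
\F(X)=\sum_{v\in\V}W(v)\,\#\{x\in X:\sigma_vx\notin X\}.
\]
Take $\X:=A\Y$, whose volume per point is $m=\det A/\rho$, and give the point $Ax$ the tile $T(x)$. By \eqref{eq:bd} and Proposition \ref{prop:tiling} this is a cell decomposition. Its volumes take finitely many positive values.

Fix $v\in\V$. The cylinders $\ell+U_v$, with $\ell$ ranging over the $v$-rails, partition $\R^d$. Cutting them at the vertices gives the prisms $[x,\sigma_vx)+U_v$, which we take to be empty when $\sigma_vx=x$. Their images $C_{Ax}:=A\big([x,\sigma_vx)+U_v\big)$ form a cell decomposition, and
\[
A\sigma_vx-Ax=|\sigma_vx-x|\,Av=|C_{Ax}|\,b_v,\qquad\text{where}\quad b_v:=\frac{Av}{\det A\ \Hd(U_v)} .
\]
So $A\sigma_vA^{-1}$ is a shift with drift $b_v$. With the weights $W(v)$, omitting those that vanish, the surface tension $\sum_vW(v)\langle b_v,\nu\rangle_+$ is exactly \eqref{eq:phiW}. Theorem \ref{thm:general} now gives (a) and (b).

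If $W>0$ on $\V$, every boundary facet costs at least $\min W$, so \eqref{eq:coercive} holds. The drifts span $\R^d$ because $\V$ does. Thus $\F$ is coercive, and (c) follows.\qed

\section{Minimizers and Wulff shapes}\label{sec:wulff}

Local convergence allows mass to escape to infinity, so (d) does not follow formally from (a)--(c). We prove it for every coercive energy \eqref{eq:F}, by using \eqref{eq:dual} once more.

\begin{lemma}\label{lem:smooth}
Let $\F$ be coercive, let $\#X_N=N$, and suppose that $e_N:=\eps^{d-1}\F(X_N)$ is bounded. Then there are sets $F_N$ of finite perimeter such that
\[
|F_N\sd E_N(X_N)|\to0,\qquad|F_N|\to m,\qquad P(F_N)\le e_N+o(1).
\]
\end{lemma}

\begin{proof}
Here $K$ may also depend on $\sup_Ne_N$. The sets $E_N:=E_N(X_N)$ have bounded perimeters by \eqref{eq:coercive}, so $|E_N|\to m$ by \eqref{eq:count}. Put $\delta:=\eps^{1/3}$ and $u:=\eta_\delta*\1_{E_N}$. Then $\|u-\1_{E_N}\|_{L^1}\le K\delta$.

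Let $f\in C_c^\infty$ with $|f|\le1$, and put $f_\delta:=\eta_\delta*f$. Then $|f_\delta|\le1$, and both $\|D^2f_\delta\|_\infty$ and the total variation of $\1_{E_N}\partial_{b_i}f_\delta$ are at most $K\delta^{-2}$. Lemma \ref{lem:average} and \eqref{eq:dual} give
\[
\int u\,\partial_{b_i}f=\int_{E_N}\partial_{b_i}f_\delta\le\eps^{d-1}\#(\sigma_iX_N\sd X_N)+K\eps\delta^{-2}.
\]
Hence $P(u)\le e_N+K\delta$. By the coarea formula,
\[
\int_0^1\Big(P(\{u>t\})+\delta^{-1/2}\,|\{u>t\}\sd E_N|\Big)dt\le e_N+K\delta^{1/2}.
\]
Take $F_N:=\{u>t\}$ for a level $t$ at which the integrand obeys the same bound.
\end{proof}

\begin{proof}[Proof of (d) in Theorems \ref{thm:lattice} and \ref{thm:qc}]
We have $P=P_\psi$, where the norm $\psi(\nu):=\frac12\sum_iw_i|\langle b_i,\nu\rangle|$ is the support function of the zonotope $\frac12\sum_iw_i[-b_i,b_i]$. In both theorems $\W$ is the dilate of this zonotope with volume $m$. The quantitative Wulff inequality \cite[Thm.~1.1]{FMP} states that, for some $c_d>0$ and every set $F$ of finite perimeter with $|F|=m$,
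\[
P(F)\ge P(\W)\Big(1+\frac{c_d}{m^2}\inf_{z\in\R^d}|F\sd(z+\W)|^2\Big).
\]
In particular $\W$ minimizes $P$ at volume $m$.

If the $X_N$ are minimizers, (b) gives $\limsup_Ne_N\le P(\W)$. Apply the inequality to the sets $F_N$ of Lemma \ref{lem:smooth}, dilated to volume $m$ by factors tending to $1$. It follows that $\inf_z|F_N\sd(z+\W)|\to0$, and hence the same holds for $E_N(X_N)$.
\end{proof}

\section{Final remarks}\label{sec:final}

\subsection{The volume constraint}\label{ssec:volume}

For coercive $\F$ the condition $|E|=m$ in (b) is necessary, even if only local convergence is required. Suppose that $\#X_N=N$, that $E_N(X_N)\to E$ in $L^1_{loc}$, and that $\eps^{d-1}\F(X_N)\to P(E)<\infty$. The sets $F_N$ of Lemma \ref{lem:smooth} converge locally to $E$ and satisfy $\limsup_NP_\psi(F_N)\le P_\psi(E)$. Lower semicontinuity of $P_\psi$ in the open ball $B_r$ then gives $\limsup_N\Per(F_N;\R^d\setminus B_r)\le K\Per(E;\R^d\setminus B_r)$. By the Sobolev inequality for $(1-\chi_r)\1_{F_N}$,
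\[
\limsup_N|F_N\setminus B_{2r}|^{\frac{d-1}d}\le K\Per(E;\R^d\setminus B_r)+K/r .
\]
The right-hand side vanishes as $r\to\infty$, so $|E|=\lim_N|F_N|=m$.

If finite configurations of any cardinality are allowed, $\Gamma$-convergence holds at every set of finite measure. The recovery sequence is the one of Step 1 in Section \ref{ssec:limsup}. Section \ref{ssec:liminf} still applies, because only $O(N)$ rescaled tiles come near the support of a given test function.

\subsection{Degenerate weights and dimension one}\label{ssec:variants}

Suppose that the drifts span a proper subspace $H$. Let $E$ be the product of a cube in $H$ and a bounded set of infinite perimeter in $H^\perp$, scaled to have volume $m$. Then $E$ has infinite perimeter but $P(E)<\infty$, so Theorem \ref{thm:general} approximates $E$ with bounded energy. This is why the convention of Remark \ref{rmk:degenerate} is needed.

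For $d=1$ the cluster added in Step 2 of Section \ref{ssec:limsup} is not negligible, but it is not needed either. A set of finite perimeter and measure $m$ is then a finite union of separated intervals. A recovery sequence is obtained by taking all the rescaled tiles inside it and moving the last endpoint by $o(N)$ tiles.

\begin{thebibliography}{99}

\bibitem{AG} R.~Alicandro and M.~S.~Gelli. Local and nonlocal continuum limits of Ising-type energies for spin systems. \emph{SIAM J. Math. Anal.} 48 (2016).

\bibitem{AFP} L.~Ambrosio, N.~Fusco and D.~Pallara. \emph{Functions of Bounded Variation and Free Discontinuity Problems}. Oxford University Press, 2000.

\bibitem{BE} B.~Barber and J.~Erde. Isoperimetry in integer lattices. \emph{Discrete Analysis} 2018:7.

\bibitem{BEKR} B.~Barber, J.~Erde, P.~Keevash and A.~Roberts. Isoperimetric stability in lattices. arXiv:2007.14457.

\bibitem{BCS} A.~Braides, A.~Causin and M.~Solci. Interfacial energies on quasicrystals. \emph{IMA J. Appl. Math.} 77 (2012).

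\bibitem{BC} A.~Braides and A.~Chambolle. Ising systems, measures on the sphere, and zonoids. arXiv:2305.11054.

\bibitem{BS} A.~Braides and M.~Solci. Interfacial energies on Penrose lattices. \emph{Math. Models Methods Appl. Sci.} 21 (2011), 1193--1210.

\bibitem{dB} N.~G.~de Bruijn. Algebraic theory of Penrose's non-periodic tilings of the plane, I and II. \emph{Indag. Math.} 43 (1981).

\bibitem{CGL} A.~Chambolle, A.~Giacomini and L.~Lussardi. Continuous limits of discrete perimeters. \emph{ESAIM Math. Model. Numer. Anal.} 44 (2010). arXiv:0902.2313.

\bibitem{CL} M.~Cicalese and G.~P.~Leonardi. Maximal fluctuations on periodic lattices: an approach via quantitative Wulff inequalities. \emph{Comm. Math. Phys.} 375 (2020).

\bibitem{CGS} G.~Craciun, L.~Garc\'ia-Puente and F.~Sottile. Some geometrical aspects of control points for toric patches. arXiv:0812.1275.

\bibitem{DP} G.~Del Nin and M.~Petrache. Continuum limits of discrete isoperimetric problems and Wulff shapes in lattices and quasicrystal tilings. \emph{Calc. Var. Partial Differential Equations} (2022), doi:10.1007/s00526-022-02318-0. Statement numbers refer to arXiv:2101.11977.

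\bibitem{FMP} A.~Figalli, F.~Maggi and A.~Pratelli. A mass transportation approach to quantitative isoperimetric inequalities. \emph{Invent. Math.} 182 (2010), 167--211.

\bibitem{GR} F.~G\"ahler and J.~Rhyner. Equivalence of the generalised grid and projection methods for the construction of quasiperiodic tilings. \emph{J. Phys. A} 19 (1986).

\bibitem{IS} K.~Ingersent and P.~J.~Steinhardt. Equilibrium faceting shapes for quasicrystals. \emph{Phys. Rev. B} 39 (1989).

\bibitem{MFR} S.~M\"uller, E.~Feliu, G.~Regensburger, C.~Conradi, A.~Shiu and A.~Dickenstein. Sign conditions for injectivity of generalized polynomial maps with applications to chemical reaction networks and real algebraic geometry. arXiv:1311.5493.

\end{thebibliography}

\end{document}
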